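# A short proof of Koch's dimension bounds for the liquid crystals inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch proved that the forward-singular set of a solution of the Lin–Liu liquid crystals inequality has parabolic fractal dimension at most 55/13, and at most 95/63 under an additional hypothesis on the director. We give one short, self-contained proof of both theorems. It yields the smaller bound 9/7, for the whole singular set and with no additional hypothesis. No ε-regularity theorem is assumed.

## 1. Setting and result

For $z=(x,t)\in\mathbb R^3\times\mathbb R$ put
$$Q_r(z)=B_r(x)\times(t-r^2,t),\qquad Q_r^*(z)=B_r(x)\times(t-r^2,t+r^2).$$
The centre is omitted when it is the origin. Let $N(S,r)$ be the least number of cylinders $Q_r^*(z)$ that cover a bounded set $S$. The parabolic fractal dimension of $S$ is
$$\dim_{\rm pf}S=\limsup_{r\to0}\frac{\log N(S,r)}{\log(1/r)}.$$

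Let $\Omega\subset\mathbb R^3$ be open, let $T,\bar C\in(0,\infty)$, and put $\Omega_T=\Omega\times(0,T)$. Given $u,d:\Omega_T\to\mathbb R^3$ and $p:\Omega_T\to\mathbb R$, write
$$v=(u,\nabla d)\in\mathbb R^{12},\qquad F_{ij}=u_iu_j+\partial_id\cdot\partial_jd .$$
Thus $|v|^2=|u|^2+|\nabla d|^2$ and $|F|\le|v|^2$. Repeated indices are summed. The following are exactly the standing assumptions of [K2].

**(H1)** $d\in L^\infty(0,T;L^4(\Omega))$, $v\in L^\infty(0,T;L^2(\Omega))$, $\nabla v\in L^2(\Omega_T)$ and $p\in L^{5/3}(\Omega_T)$.

**(H2)** $\nabla\cdot u=0$ and $-\Delta p=\partial_i\partial_jF_{ij}$ in $\mathcal D'(\Omega_T)$.

**(H3)** For $0\le\phi\in C_c^\infty(\Omega\times(0,\infty))$ and a.e. $t\in(0,T)$,
$$
\begin{aligned}
\int_{\Omega\times\{t\}}|v|^2\phi+\int_0^t\!\!\int_\Omega|\nabla v|^2\phi
\le{}&\bar C\int_0^t\!\!\int_\Omega\Big(|v|^2|\phi_t+\Delta\phi|+|d|^2|\nabla d|^2\phi\Big)\\
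&+\bar C\int_0^t\Big|\int_\Omega\Big[\big(\tfrac12|v|^2+p\big)u\cdot\nabla\phi+(\partial_id\cdot\partial_jd)\,u_i\,\partial_j\phi\Big]dx\Big|\,d\tau .
\end{aligned}
$$

The *singular set* $\Sigma$ consists of the points of $\Omega_T$ that have no neighbourhood on which $v$ is essentially bounded. It contains the *forward-singular set* $\Sigma_-$, which consists of the points $z\in\Omega_T$ such that $v$ is essentially unbounded on $Q_r(z)\cap\Omega_T$ for every $r>0$.

> **Theorem.** Assume (H1)–(H3). Then for every compact $K\subset\Omega_T$,
> $$\dim_{\rm pf}(\Sigma\cap K)\le\frac97 .$$

### Previous results

Koch [K1] introduced this analogue of Scheffer's Navier–Stokes inequality [S2] for the liquid crystal system of Lin and Liu [LL]. No evolution equation is assumed, so $d$ obeys no maximum principle. The main results of [K2], Theorems 3 and 2 there, are as follows. To my knowledge they are the best known in this setting, and no other proof has appeared.

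* Under (H1)–(H3), $\dim_{\rm pf}(\Sigma_-\cap K)\le55/13$.
* The bound improves to $95/63$ if, in addition, for some $\sigma\in(5,6]$,
$$\sup_{Q_r(z)\subset\Omega_T}r^{-2-\sigma/2}\iint_{Q_r(z)}|d|^\sigma|\nabla d|^{3(1-\sigma/6)}<\infty .$$

For suitable weak solutions of the full Lin–Liu system with bounded $d$, Q. Liu obtained $95/63$ in [L1] and, as reported in [K2], $835/613$ in [L2].

For the Navier–Stokes equations ($d\equiv0$), the known bounds include $45/29$ [KP], $95/63$ [KY], $7/6$ [WY] and, in a recent preprint, $15/13$ [LCR]. The last two are smaller than $9/7$, and we claim no improvement in that special case.

### What is new

Since $9/7<95/63<55/13$ and $\Sigma_-\subset\Sigma$, the Theorem contains both of Koch's theorems. It also covers the full set $\Sigma$, which [K2] notes seems difficult to reach by its method.

The proof in [K2] imports an ε-regularity theorem from [K1]. It then combines an energy estimate, an interpolation inequality and an $N$-fold iteration of a pressure estimate, with $N\to\infty$ as the exponent approaches $95/63$. Finally it solves a separate system of inequalities in the exponents for each theorem. Two observations replace this.

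1. **The director term can be removed at the outset.** Since $H^2\subset L^\infty$, the function $\|d(t)\|_\infty^2$ is integrable in time. Grönwall's lemma therefore absorbs $|d|^2|\nabla d|^2\phi$. Koch [K1] remarks that Grönwall's lemma does this when $d$ is bounded, and separately that $d\in L^s_tL^\infty_x$ locally for $2\le s<4$. The point is that $s=2$ is already enough.

2. **The passage between scales is a fixed-time estimate.** We measure $|v|^2+|p|$ in $L^1_tL^2_x$. One pressure estimate, which needs only Plancherel's theorem in place of Calderón–Zygmund theory, then gives both ε-regularity and the dimension bound. The dimension step needs no iteration. Unlike the corresponding steps in [K2], [WY] and [LCR], it does not use the energy inequality.

Several ideas are borrowed. The induction with the backward heat kernel in Lemma 3 is due to Scheffer [S1] and Caffarelli, Kohn and Nirenberg [CKN]. For the Navier–Stokes equations, the $L^1_tL^2_x$ criterion is due to Guevara and Phuc [GP], refining [WZ]. Comparing two scales related by a power follows [KP], [KY] and [WY]. We use no result from these papers. The proof relies only on textbook analysis.

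## 2. Removing the director

The hypotheses pass to open subsets of $\Omega$. Since $K$ is compact, we may assume that $\Omega$ is a finite union of balls. On each ball we have the Sobolev inequalities $\|d\|_\infty\le C\|d\|_{H^2}$ and $\int|v|^{10/3}\le C\|v\|_2^{4/3}\|v\|_{H^1}^2$. Hence (H1) gives
$$a(t):=\|d(t)\|_{L^\infty(\Omega)}^2\in L^1(0,T),\qquad H:=|\nabla v|^2+(|v|^2+|p|)^{5/3}\in L^1(\Omega_T).$$
From now on, constants implied by $\lesssim$ depend only on $\bar C$ and $\|a\|_{L^1}$.

Let $Q=B\times I$ be a cylinder with closure in $\Omega_T$. Call $\psi$ *admissible for $Q$* if it is smooth near $\overline Q$ and vanishes near the bottom and the side of $Q$.

**Lemma 1.** *If $\psi$ is admissible for $Q$ and $c:I\to\mathbb R$ is measurable, then*
$$\operatorname*{ess\,sup}_{t\in I}\int_B|v|^2\psi^2+\iint_Q|\nabla v|^2\psi^2\lesssim A+J^2,\tag{1}$$
*where*
$$A=\iint_Q|v|^2\,\big|(\partial_t+\Delta)(\psi^2)\big|,\qquad J=\int_I\big\|(|v|^2+|p-c(t)|)\,\nabla\psi\big\|_{L^2(B)}\,dt .$$

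*Proof.* We may assume $J<\infty$. For $t\in I$ let
$$y(t)=\int_{B\times\{t\}}|v|^2\psi^2+\int_{\inf I}^t\int_B|\nabla v|^2\psi^2 .$$
By (H1), $Y=\operatorname{ess\,sup}_I y$ is finite.

Use (H3) with $\phi=\psi^2$, extended by zero below and beside $Q$ and cut off smoothly above $Q$. Since $\nabla\cdot u=0$, we may replace $p$ by $p-c$. The expression in square brackets is then bounded in absolute value by $3|\psi v|\,(|v|^2+|p-c|)\,|\nabla\psi|$. By Cauchy–Schwarz in $x$,
$$y(t)\le\bar C\,(A+3Y^{1/2}J)+\bar C\int_{\inf I}^ta(\tau)y(\tau)\,d\tau\qquad\text{for a.e. }t\in I.$$
Grönwall's lemma gives $Y\le\bar Ce^{\bar C\|a\|_{L^1}}(A+3Y^{1/2}J)$, so $Y\lesssim A+J^2$ by Young's inequality. The left side of (1) is at most $2Y$. ∎

The director plays no further role. We use only (1), the integrability of $H$, and the following facts, which hold at almost every time by (H1) and (H2):
$$v\in H^1,\qquad p\in L^1,\qquad-\Delta p=\partial_i\partial_jF_{ij},\qquad|F|\le|v|^2.\tag{2}$$

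## 3. The pressure at a fixed time

**Lemma 2.** *Suppose (2) holds in $B_R$, and let $m=R^{-3}\int_{B_R}(|v|^2+|p|)$. Then $p=q+h$, where*
$$|h|+R|\nabla h|\lesssim m\quad\text{on }B_{R/2},\tag{3}$$
*and, for all $0<r\le R/2$,*
$$r^{-3/2}\big\||v|^2+|q|\big\|_{L^2(B_r)}\lesssim\frac1r\int_{B_{2r}}|\nabla v|^2+\int_{B_R}\frac{|v|^2}{(r+|x|)^3}\,dx.\tag{4}$$

*Proof.* By scaling, take $R=1$. Let $T_{ij}=\partial_i\partial_j(-\Delta)^{-1}$ be the Fourier multiplier with symbol $-\xi_i\xi_j/|\xi|^2$. It is bounded on $L^2(\mathbb R^3)$. Away from the origin its kernel is $\partial_i\partial_j(4\pi|x|)^{-1}=O(|x|^{-3})$. Since $H^1\subset L^4$, we can define
$$q=T_{ij}(\mathbf 1_{B_1}F_{ij}),\qquad h=p-q.$$

The function $h$ is harmonic in $B_1$. Fix a radial $\eta\in C_c^\infty(B_{1/2})$ with integral 1. By the mean value property,
$$h=\eta*h=\eta*p-(T_{ij}\eta)*(\mathbf 1_{B_1}F_{ij})\quad\text{on }B_{1/2}.$$
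The functions $T_{ij}\eta$ and $\nabla T_{ij}\eta$ are bounded, because their Fourier transforms are integrable. This proves (3).

For (4), split $\mathbf 1_{B_1}=\mathbf 1_{B_{2r}}+\mathbf 1_{B_1\setminus B_{2r}}$ in the definition of $q$. Use the $L^2$ bound on the first part. On the second part use the kernel bound, noting that $|x-y|\ge(r+|y|)/3$ when $|x|<r$ and $|y|\ge2r$. This gives
$$r^{-3/2}\big\||v|^2+|q|\big\|_{L^2(B_r)}\lesssim r^{-3/2}\|v\|_{L^4(B_{2r})}^2+\int_{B_1}\frac{|v|^2}{(r+|y|)^3}\,dy .$$
By Sobolev's inequality, the first term on the right is $\lesssim r^{-1}\int_{B_{2r}}|\nabla v|^2+r^{-3}\int_{B_{2r}}|v|^2$. This proves (4). ∎

When the lemma is applied at almost every time, the formula for $q$ shows that $q$ and $h$ depend measurably on $t$.

## 4. A regularity criterion

For $z_0=(x_0,t_0)$ define
$$G(z_0,r)=r^{-3/2}\int_{t_0-r^2}^{t_0+r^2}\big\||v|^2+|p|\big\|_{L^2(B_r(x_0))}\,dt .$$

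**Lemma 3.** *There is $\varepsilon\in(0,1)$, depending only on $\bar C$ and $\|a\|_{L^1}$, such that if $\overline{Q_r^*(z_0)}\subset\Omega_T$ and $G(z_0,r)\le\varepsilon$, then $z_0\notin\Sigma$.*

*Proof.* Fix $z_1=(x_1,t_1)\in Q^*_{r/2}(z_0)$ and put $\rho=r/4$, so that $Q_{2\rho}(z_1)\subset Q_r^*(z_0)$. Replace $(v,p,F)$ by $(\rho v,\rho^2p,\rho^2F)$ evaluated at $(x_1+\rho x,\,t_1+\rho^2t)$. This preserves (2). It also preserves (1) with the same constant, because both sides are multiplied by $\rho^{-1}$. We now have
$$\int_{-4}^0\big\||v|^2+|p|\big\|_{L^2(B_2)}\,dt\le8\varepsilon.\tag{5}$$

For $n\ge0$ put $r_n=2^{-n}$ and
$$e_n=r_n^{-3}\Big(\operatorname*{ess\,sup}_{-r_n^2<t<0}\int_{B_{r_n}}|v|^2+\iint_{Q_{r_n}}|\nabla v|^2\Big).$$
Apply (1) on $Q_2$, with $c=0$ and a fixed admissible $\psi$ equal to 1 on $Q_1$. By (5), $e_1\le8e_0\lesssim\varepsilon$. We claim that
$$e_n\lesssim\varepsilon+M^2\quad\text{for }n\ge2,\qquad\text{where }M=\max_{j<n}e_j.\tag{6}$$

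*The test function.* Fix $\chi$, independent of $n$, that is admissible for $Q_{1/2}$ and equals 1 on $Q_{1/4}$. Let
$$\psi=\chi\gamma,\qquad\gamma=s^{-3/4}e^{-|x|^2/(8s)},\qquad s=r_n^2-t .$$
Then $\gamma^2$ is a multiple of a backward heat kernel, so $(\partial_t+\Delta)(\psi^2)=0$ on $Q_{1/4}$. Also $\psi^2\gtrsim r_n^{-3}$ on $Q_{r_n}$, so (1) on $Q_{1/2}$ gives $e_n\lesssim A+J^2$.

Put $\delta=|x|+\sqrt s$. Then $\gamma\lesssim\delta^{-3/2}$ and $|\nabla\gamma|\lesssim\delta^{-5/2}$. In $Q_{1/2}$ we have $r_n\le\delta\le2$ everywhere, and $\delta\ge r_k$ outside $Q_{r_k}$. Moreover, the $L^2(\mathbb R^3)$ norms of $\gamma$ and $|x|\nabla\gamma$ do not depend on $s$. Hence, on $Q_{1/2}$ and uniformly in $n$,
$$\big|(\partial_t+\Delta)(\psi^2)\big|\lesssim1,\qquad|\nabla\psi|\lesssim\sum_{k=1}^nr_k^{-5/2}\mathbf 1_{Q_{r_k}},\qquad\big\||x|\nabla\psi(\cdot,t)\big\|_{L^2(B_{1/2})}\lesssim1.\tag{7}$$
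The first bound and (5) give $A\lesssim\varepsilon$.

*The estimate of $J$.* Apply Lemma 2 with $R=1$ at almost every time, and choose $c(t)=h(0,t)$. By (3), $|p-c|\lesssim|q|+m(t)|x|$ on $B_{1/2}$. By (5), $\int_{-1}^0m\,dt\lesssim\varepsilon$. So (7) gives
$$J\lesssim\varepsilon+\sum_{k=1}^nr_k^{-5/2}\int_{-r_k^2}^0\big\||v|^2+|q|\big\|_{L^2(B_{r_k})}\,dt .$$
For $1\le k\le n$ we have $(r_k+|x|)^{-3}\le8\sum_{j=0}^{k-1}r_j^{-3}\mathbf 1_{B_{r_j}}$ on $B_1$. Integrating (4) in time therefore gives
$$r_k^{-3/2}\int_{-r_k^2}^0\big\||v|^2+|q|\big\|_{L^2(B_{r_k})}\,dt\lesssim r_k^2e_{k-1}+r_k^2\sum_{j=0}^{k-1}e_j\lesssim k\,r_k^2M .$$
Thus $J\lesssim\varepsilon+M\sum_{k\ge1}k2^{-k}\lesssim\varepsilon+M$, which proves (6).

*Induction.* We have found $C_0\ge1$ such that $e_0,e_1\le C_0\varepsilon$ and $e_n\le C_0(\varepsilon+\max_{j<n}e_j^2)$ for $n\ge2$. Take $\varepsilon=1/(4C_0^2)$. By induction, $e_n\le2C_0\varepsilon\le1$ for all $n$.

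In the original variables, the mean of $|v|^2$ over $Q_{\rho r_n}(z_1)$ is therefore at most $\rho^{-2}$. This holds for every $n$ and every $z_1\in Q^*_{r/2}(z_0)$. Lebesgue's differentiation theorem for parabolic cylinders gives $|v|\le4/r$ a.e. on $Q^*_{r/2}(z_0)$. ∎

## 5. Proof of the Theorem

Fix $\lambda>9/7$. Let $R>0$ be so small that $r:=R^\lambda\le R/2$ and $\overline{Q_R^*(z)}\subset\Omega_T$ for all $z\in K$. Take $z_0\in K$, translate it to the origin, and put $\mu=\iint_{Q_R^*}H$.

Apply Lemma 2 in $B_R$ at a fixed time. Let $b$ be the mean of $v$ over $B_R$, so that $|b|^2\le m$. The Hölder and Sobolev–Poincaré inequalities give
$$
\begin{aligned}
\int_{B_R}\frac{|v|^2}{(r+|x|)^3}\,dx
&\lesssim\|v-b\|_{L^6(B_R)}^2\,\big\|(r+|x|)^{-3}\big\|_{L^{3/2}(\mathbb R^3)}+|b|^2\int_{B_R}\frac{dx}{(r+|x|)^3}\\
&\lesssim\frac1r\int_{B_R}|\nabla v|^2+m\log\frac Rr .
\end{aligned}
$$
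Combining this with (3) and (4), we obtain
$$r^{-3/2}\big\||v|^2+|p|\big\|_{L^2(B_r)}\lesssim\frac1r\int_{B_R}|\nabla v|^2+m\log\frac Rr .$$
Integrate over $|t|<r^2$. Hölder's inequality on $B_R\times(-r^2,r^2)$ gives $\int_{-r^2}^{r^2}m\,dt\lesssim R^{-3}(R^3r^2)^{2/5}\mu^{3/5}$. Hence, for some $C_1\ge1$,
$$G(z_0,r)\le C_1\Big(\frac\mu r+R^{-9/5}\,r^{4/5}\,\mu^{3/5}\log\frac Rr\Big).\tag{8}$$

Let $\kappa=\varepsilon/(2C_1)$. If $\mu\le\kappa R^\lambda=\kappa r$, then (8) gives
$$G(z_0,r)\le\frac\varepsilon2+C_1(\lambda-1)\,R^{(7\lambda-9)/5}\log\frac1R .$$
Since $7\lambda>9$, the right side is at most $\varepsilon$ for all $R$ below some $R_0$ independent of $z_0$. In that case $z_0\notin\Sigma$ by Lemma 3. Therefore
$$\iint_{Q_R^*(z)}H>\kappa R^\lambda\qquad\text{for all }z\in\Sigma\cap K\text{ and }0<R<R_0.$$

It follows that a family of disjoint cylinders $Q_R^*(z_j)$ centred in $\Sigma\cap K$ has at most $\kappa^{-1}\|H\|_{L^1}R^{-\lambda}$ members. Choose a maximal such family. For each $z\in\Sigma\cap K$, the cylinder $Q_R^*(z)$ meets some $Q_R^*(z_j)$, and so $z\in Q_{2R}^*(z_j)$. Thus
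$$N(\Sigma\cap K,2R)\le\kappa^{-1}\|H\|_{L^1}R^{-\lambda},$$
and $\dim_{\rm pf}(\Sigma\cap K)\le\lambda$. Letting $\lambda\downarrow9/7$ completes the proof. ∎
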